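\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\msb}{\overline{\rm MS}}
\begin{document}

\title{Quark mixing renormalization effects in the CKM parameters $|V_{ij}|$
beyond one loop}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine to all orders of perturbation theory how quark mixing
renormalization affects the Cabibbo-Kobayashi-Maskawa (CKM) parameters
$|V_{ij}|$, up to terms suppressed by the squares of the light Yukawa couplings.
The elements extracted with radiative corrections that ignore mixing form a
unitary matrix and require no shift, in contrast to the percent-level shifts
previously reported at one loop.
The $\msb$ matrix follows from them through a single ratio of quark-mass
decoupling constants.
This extends the scheme conversion from one loop to two loops and to the leading
three-loop term; at $\mu=172.5$~GeV, it increases $|V_{ub}|^2$ and $|V_{cb}|^2$
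by $0.67\%$.
We also derive the form of the residual mixing correction to the first-row
unitarity test and estimate it to be of order $10^{-10}$.
\end{abstract}

\maketitle

\section{Introduction}

Quark mixing angles are parameters of the bare Lagrangian of the Standard Model
(SM), so that their values depend on a renormalization prescription.
The first such prescriptions were given by Marciano and Sirlin for two
generations \cite{MS} and by Denner and Sack for three \cite{DS}.
The latter is gauge dependent, which led to the zero-momentum subtraction of
Ref.~\cite{GGM} and to the on-shell (OS) conditions of Refs.~\cite{DK,KS}.
A definition valid at all orders was proposed in Ref.~\cite{DKR}.

To our knowledge, the size of the effects has only been computed at one loop.
At that order, Kniehl, Madricardo, and Steinhauser \cite{KMS} related the OS and
modified minimal-subtraction ($\msb$) CKM matrices.
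Almasy, Kniehl, and Sirlin \cite{AKS} compared five prescriptions numerically in
$W$-boson decays.
They concluded that mixing renormalization lowers the conventionally determined
$|V_{us}|^2$ by $0.11\%$, $|V_{ub}|^2$ by $3\%$, and $|V_{cd}|^2$, $|V_{cs}|^2$,
and $|V_{cb}|^2$ by about $1\%$.
The question matters today, because the first-row unitarity test shows a deficit
of two to three standard deviations \cite{status}.

Here, we solve the problem to all orders in the gauge, Higgs, and top Yukawa
couplings.
We build on three known ideas.
The flavor symmetry that survives a large top Yukawa coupling is familiar from
minimal flavor violation \cite{MFV}.
The running of the CKM matrix is known to be governed by one scaling factor
\cite{RG}.
In supersymmetric models, the threshold corrections to $V_{cb}$ and $V_{ub}$ are
tied to that of the bottom mass \cite{SUSY}.
What we add is an all-order identity for the finite corrections in the SM, the
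multiloop conversion it implies, and the resulting constraint on the unitarity
test.
The mass decoupling constants that enter are known from
Refs.~\cite{Martin,Steinhauser,bottom}.

In Sec.~\ref{sec:two}, we derive the identity, connect it with the OS
prescriptions, and evaluate the one function it contains.
In Sec.~\ref{sec:three}, we obtain the shifts in $|V_{ij}|^2$, compare them with
Ref.~\cite{AKS}, and discuss the unitarity test.
Our conclusions are given in Sec.~\ref{sec:four}, and a two-loop calculation is
presented in the Appendix.

\section{Evaluation of the quark mixing corrections}
\label{sec:two}

We write the quark Yukawa interaction as
$-\overline Q_LY_u\tilde\Phi u_R-\overline Q_LY_d\Phi d_R+{\rm h.c.}$ and choose
the basis in which the $\msb$ couplings at the scale $\mu$ are
\begin{equation}
Y_u={\rm diag}(y_u,y_c,y_t),\qquad
Y_d=\overline V\,{\rm diag}(y_d,y_s,y_b).
\end{equation}
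Thus, $\overline V$ is the $\msb$ CKM matrix.
We set $\kappa=1/(16\pi^2)$ and call all Yukawa couplings except $y_t$ light.
Corrections of relative order $\kappa y_b^2\approx1.5\times10^{-6}$ or smaller
will be called power corrections.

We rely on two standard properties of perturbation theory.
First, at energies well below $m_W$, the SM is reproduced at every order by
five-flavor QCD$\times$QED supplemented by local operators.
The coefficients of this effective theory come from hard subdiagrams, Taylor
expanded in the light masses and momenta \cite{Smirnov}.
They are therefore power series in the light entries of $Y_u$ and $Y_d$.
Second, the renormalization can be performed so as to respect the global flavor
symmetries, as we assume throughout.

If the light Yukawa couplings vanish, the quark sector is invariant under
\begin{equation}
G=U(2)_Q\times U(1)_3\times U(2)_u\times U(3)_d .
\end{equation}
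Here, $U(2)_Q$ acts on the first two doublets, $U(1)_3$ on the third doublet and
$t_R$, $U(2)_u$ on $(u_R,c_R)$, and $U(3)_d$ on the three $d_R$ fields.
This group commutes with the gauge group and is not broken by the Higgs vacuum
expectation value $v$.
The full theory is formally invariant if we let the three blocks
\begin{equation}
(Y_u)_{ab},\qquad (Y_d)_{aj},\qquad (Y_d)_{3j}\qquad (a,b=1,2;\ j=1,2,3)
\label{eq:spurions}
\end{equation}
transform as their indices indicate.
The effective Lagrangian inherits this invariance.

At zeroth order in the blocks (\ref{eq:spurions}), the kinetic terms are
proportional to the unit matrix on each multiplet of $G$.
We normalize them by rescalings that commute with $G$.
Mass terms arise at first order, where each block admits exactly one invariant
quark bilinear.
The mass matrices of the effective theory are thus
\begin{equation}
M_u=\frac{\zeta_uv}{\sqrt2}\,{\rm diag}(y_u,y_c),\qquad
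M_d=\frac{\zeta_sv}{\sqrt2}\,DY_d,\qquad
D={\rm diag}(1,1,r),\qquad r=\frac{\zeta_b}{\zeta_s}.
\label{eq:masses}
\end{equation}
The factors $\zeta_u$, $\zeta_s$, and $\zeta_b$ contain all orders in the
remaining couplings, but do not depend on $Y_d$.
We may therefore compute them for $\overline V=1$, where they are the usual real
decoupling constants of the quark masses:
\begin{equation}
r(\mu)=\left.\frac{m_b/m_s}{y_b(\mu)/y_s(\mu)}\right|_{\rm no\ mixing}.
\label{eq:r}
\end{equation}
Here, $m_b$ and $m_s$ are the running masses of the effective theory.
Equation~(\ref{eq:r}) shows that $r$ is finite and gauge independent.

At zeroth order, the only invariant semileptonic charged-current operator is
\begin{equation}
C_0\sum_{a=1,2}\left(\overline u_L^a\gamma^\nu d_L^a\right)
\left(\overline\ell_L\gamma_\nu\nu_L\right).
\label{eq:cc}
\end{equation}
A term with $d_L^3$ is forbidden by $U(2)_Q$.
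The coefficient $C_0$ does not depend on $Y_d$, so that it equals the one
computed without mixing.

It remains to diagonalize $M_d$.
This requires a unitary substitution $d_L^i\to\sum_jV_{ij}d_{Lj}$, with $V$
determined by
\begin{equation}
\boxed{\;V\,{\rm diag}(m_d^2,m_s^2,m_b^2)\,V^\dagger
=\frac{\zeta_s^2v^2}{2}\,
D\,\overline V\,{\rm diag}(y_d^2,y_s^2,y_b^2)\,\overline V^\dagger D .\;}
\label{eq:main}
\end{equation}
The coupling of $d_j\to u_i\ell\overline\nu$ then becomes
\begin{equation}
C_{ij}=C_0V_{ij}\qquad(i=u,c).
\label{eq:C}
\end{equation}
Since QCD and QED conserve flavor, they do not renormalize $V$ further.
The conventional determination of a CKM element divides the measured coupling by
$C_0$.
By Eq.~(\ref{eq:C}), it yields an element of the unitary matrix $V$, at any loop
order.

The same reasoning applies to other amplitudes.
Hard coefficients of zeroth order do not contain $Y_d$, so that mixing enters
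only through the above substitution.
For instance, the $B^0$--$\overline B^0$ mixing operator is built from $d_L^3$
and is proportional to $(V_{tb}^*V_{td})^2$, with the same $V$.
Likewise, the hard amplitude for $W^+\to u_i\overline d_j$ is $V_{ij}$ times the
form factor of the theory without mixing.

We must check that the terms omitted in Eq.~(\ref{eq:masses}) are not enhanced by
the quark mass hierarchy.
Only $Y_d$ carries a $d_R$ index.
Hence, these terms replace $M_d$ by $(1+E)M_d$, with $E={\cal O}(\kappa y_b^2)$,
and similarly for $M_u$.
This rotates the eigenvectors $j$ and $k$ into each other by an angle
$(m_j^2E_{kj}+m_k^2E_{jk}^*)/(m_j^2-m_k^2)$, which is of order $E$.
Equations~(\ref{eq:main}) and (\ref{eq:C}) therefore hold to all orders, up to
power corrections.

We next evaluate $r$.
Writing $\zeta_f=1+\kappa\theta_f^{(1)}+\kappa^2\theta_f^{(2)}+\cdots$, we have
\begin{equation}
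r=1+\kappa\left(\theta_b^{(1)}-\theta_s^{(1)}\right)
+\kappa^2\left[\theta_b^{(2)}-\theta_s^{(2)}
-\theta_s^{(1)}\left(\theta_b^{(1)}-\theta_s^{(1)}\right)\right]+\cdots.
\label{eq:theta}
\end{equation}
All these functions are given analytically in Eqs.~(2.20), (2.21), (2.23), and
(2.26) of Ref.~\cite{Martin} and its ancillary files.
Equations~(\ref{eq:main}) and (\ref{eq:theta}) thus provide the complete two-loop
conversion.
As in that reference, $v$ is the minimum of the Landau-gauge effective potential.
We define
\begin{equation}
m_t^2=\frac{y_t^2v^2}{2},\qquad L=\ln\frac{\mu^2}{m_t^2},\qquad
w=\frac{g^2}{2y_t^2},\qquad x=\frac{4\lambda}{y_t^2},
\end{equation}
so that $w=m_W^2/m_t^2$ and $x=m_H^2/m_t^2$ in terms of running masses.
For the numerical analysis, we retain
\begin{equation}
r=1+\kappa y_t^2\left(r_1+\kappa g_s^2r_s+\kappa y_t^2r_y
+\kappa^2g_s^4r_{ss}\right).
\label{eq:series}
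\end{equation}
The formulas of Ref.~\cite{Martin} give, with the full dependence on $m_W$,
\begin{eqnarray}
r_1&=&\frac34\left[\frac56+L-\frac{w}{1-w}-\frac{w^2\ln w}{(1-w)^2}\right],
\label{eq:r1}\\
r_s&=&\frac{32-25w+41w^2}{3(1-w)^2}+\frac{w(2+11w+3w^2)}{(1-w)^3}\ln w
-\frac{2(4-4w+3w^2)}{(1-w)^2}{\rm Li}_2(1-w)\nonumber\\
&&{}+\left[7+\frac{12w^2}{(1-w)^2}+\frac{6w^2(1+w)}{(1-w)^3}\ln w\right]L+3L^2.
\end{eqnarray}
The purely electroweak two-loop term $r_y$ is derived in the Appendix in the
gaugeless limit $g=g^\prime=0$.

In the heavy-top limit, Ref.~\cite{Steinhauser} gives $\zeta_b-\zeta_s$ through
three loops.
With $a=\alpha_s/\pi$, $L=0$, and five light flavors, it reads
\begin{eqnarray}
\zeta_b-\zeta_s&=&\frac{\kappa y_t^2}{2}\left\{\frac54
+a\left[\frac{16}{3}-4\zeta(2)\right]+a^2K\right\},\nonumber\\
K&=&\frac{472933}{12096}-\frac{6133}{168}\zeta(2)+\frac{905}{72}\zeta(3)
+\frac{383}{18}\zeta(4)+\frac{1251}{112}S_2+\frac{19}{72}D_3-\frac79B_4
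\nonumber\\
&&{}-5\left[\frac{23}{24}-\frac{31}{36}\zeta(2)+2\zeta(3)\right]=10.938,
\end{eqnarray}
where $S_2=0.260434$, $D_3=-3.027009$, and $B_4=-1.762800$.
Dividing by the QCD factor $\zeta_s=1+a^2(89/432-5L/36+L^2/12)$ and including the
logarithms of Ref.~\cite{Steinhauser}, we find
\begin{equation}
r_{ss}=8K-\frac{445}{216}
+\left[\frac{3253}{12}-120\zeta(2)-86\zeta(3)\right]L+69L^2+15L^3 .
\end{equation}

We can now identify $V$ with the OS matrices at one loop.
First-order perturbation theory applied to Eq.~(\ref{eq:main}) gives
\begin{equation}
\overline V_{ij}-V_{ij}=\kappa y_t^2r_1\sum_{k\ne j}
\frac{m_k^2+m_j^2}{m_k^2-m_j^2}V_{ik}V_{tk}^*V_{tj}.
\label{eq:first}
\end{equation}
In the notation of Ref.~\cite{KMS}, the counterterm of Ref.~\cite{GGM} is
\begin{equation}
\delta V_{ij}=-\frac12\sum_{k\ne j}V_{ik}\frac{m_k^2+m_j^2}{m_k^2-m_j^2}
\left[\Sigma^L_{kj}(0)+2\Sigma^S_{kj}(0)\right],
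\label{eq:ggm}
\end{equation}
apart from an up-quark term, which is a power correction.
In 't~Hooft-Feynman gauge, the bracket equals
$-\frac12\kappa g^2V_{tk}^*V_{tj}[F(1/w)-F(0)]$, with $F(z)=(2+z)B_1+2zB_0$.
The finite parts of the two-point functions at zero momentum are
\begin{equation}
B_0=\ln\frac{\mu^2}{m_W^2}+1-\frac{z\ln z}{z-1},\qquad
B_1=-\frac12\ln\frac{\mu^2}{m_W^2}+\frac{z^2\ln z}{2(z-1)^2}
-\frac{3z-1}{4(z-1)}.
\end{equation}
The bracket thus has the finite part $-2\kappa y_t^2r_1V_{tk}^*V_{tj}$, and
Eq.~(\ref{eq:ggm}) reproduces Eq.~(\ref{eq:first}).
(This is the result of Ref.~\cite{KMS}, except that its Eq.~(24), in the arXiv
version, shows the opposite sign for the $\mu$-independent terms.)
The prescription of Ref.~\cite{DS} evaluates the self-energies on shell, which
only adds power corrections.

More generally, consider any unitary prescription in which the correction factor
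of the hard $W^+\to u_i\overline d_j$ amplitude is independent of $i$ and $j$.
Its first two rows have moduli proportional to $|V_{ij}|$, and unitarity fixes
the common factor to be one.
All such prescriptions therefore give the same $|V_{ij}|$, at every order.

\section{Results}
\label{sec:three}

Following Ref.~\cite{AKS}, we define the relative shift in the scheme $\alpha$ as
\begin{equation}
\Delta_{ij}^\alpha=\frac{|V_{ij}^\alpha|^2}{|V_{ij}|^2}-1 .
\end{equation}
For the OS prescriptions just discussed, it vanishes up to power corrections.

For the $\msb$ scheme, Eq.~(\ref{eq:main}) can be solved in closed form when
$m_d\ll m_s\ll m_b$.
The columns of $\overline V$ are the eigenvectors of
$D^{-1}V{\rm diag}(m_j^2)V^\dagger D^{-1}$.
This matrix is dominated by the rank-one term proportional to $m_b^2$, and its
inverse by the one proportional to $1/m_d^2$.
Hence, up to normalization,
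\begin{equation}
\overline V_{ib}\propto D_{ii}^{-1}V_{ib},\qquad
\overline V_{id}\propto D_{ii}V_{id}.
\label{eq:columns}
\end{equation}
With $\eta=r^2-1$, normalization and unitarity yield
\begin{eqnarray}
\Delta_{ub}^{\msb}=\Delta_{cb}^{\msb}
&=&\frac{\eta|V_{tb}|^2}{1+\eta(1-|V_{tb}|^2)},\qquad
\Delta_{tb}^{\msb}=\frac{-\eta(1-|V_{tb}|^2)}{1+\eta(1-|V_{tb}|^2)},\nonumber\\
\Delta_{ud}^{\msb}=\Delta_{cd}^{\msb}
&=&\frac{-\eta|V_{td}|^2}{1+\eta|V_{td}|^2},\qquad
\Delta_{td}^{\msb}=\frac{\eta(1-|V_{td}|^2)}{1+\eta|V_{td}|^2},\nonumber\\
|V_{is}|^2\Delta_{is}^{\msb}
&=&-|V_{id}|^2\Delta_{id}^{\msb}-|V_{ib}|^2\Delta_{ib}^{\msb}.
\label{eq:shifts}
\end{eqnarray}
The neglected terms carry a factor $\eta m_s^2/m_b^2$ or $\eta m_d^2/m_s^2$.
By Eq.~(\ref{eq:first}), they change the shifts by a few times $10^{-6}$ at most.
Equation~(\ref{eq:columns}) also shows that the three products
$V_{id}V_{ib}^*$ are rescaled by a common factor.
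The shape of the unitarity triangle is thus the same in both schemes to all
orders, which extends the one-loop finding of Ref.~\cite{KMS}.

We take the $\msb$ parameters at $\mu=172.5$~GeV from Ref.~\cite{input}:
\begin{equation}
\begin{array}{llll}
y_t=0.93158,\quad& g_s=1.16301,\quad& g=0.64761,\quad& \lambda=0.12639,\\
y_b=0.01550,& y_s=2.917\times10^{-4},\quad& v=246.603~{\rm GeV}.&
\end{array}
\end{equation}
They give $L=0.1201$, $w=0.2416$, and $x=0.5826$, so that $r_1=0.5843$,
$r_s=2.399$, $r_y=-0.459$, and $r_{ss}=82.9$.
In the order of Eq.~(\ref{eq:series}),
\begin{equation}
r-1=(32.11+1.13-0.14+0.33)\times10^{-4}=(33.4\pm0.5)\times10^{-4}.
\label{eq:rnum}
\end{equation}
The error is an estimate of the omitted terms at fixed input parameters.
We have not evaluated the electroweak gauge-coupling terms in
Eq.~(\ref{eq:theta}) numerically, and we allow $2\kappa^2y_t^2g^2$ for them.
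We also assign a $100\%$ error to $r_{ss}$, because the dependence on $m_W$ is
strong enough to reverse the sign of $r_s$.

\begin{table}[t]
\centering
{\footnotesize
\begin{tabular}{|c|c|c|c|c|c|}\hline\hline
 & OS, Ref.~\cite{AKS} & OS, this work & $\msb$, one loop & $\msb$, two loops &
$\msb$, three loops\\ \hline
$ud$ & $-5.3\times10^{-5}$ & 0 & $-5\times10^{-5}$ & $-5\times10^{-5}$ &
$-5\times10^{-5}$\\
$us$ & $-0.114$ & 0 & $7.5\times10^{-4}$ & $7.7\times10^{-4}$ &
$7.8\times10^{-4}$\\
$ub$ & $-3.00$ & 0 & 0.642 & 0.662 & 0.669\\
$cd$ & $-0.936$ & 0 & $-5\times10^{-5}$ & $-5\times10^{-5}$ &
$-5\times10^{-5}$\\
$cs$ & $-1.05$ & 0 & $-1.16\times10^{-3}$ & $-1.20\times10^{-3}$ &
$-1.21\times10^{-3}$\\
$cb$ & $-1.19$ & 0 & 0.642 & 0.662 & 0.669\\
$td$ & -- & 0 & 0.643 & 0.663 & 0.670\\
$ts$ & -- & 0 & 0.642 & 0.662 & 0.669\\
$tb$ & -- & 0 & $-1.11\times10^{-3}$ & $-1.15\times10^{-3}$ &
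$-1.16\times10^{-3}$\\ \hline\hline
\end{tabular}}
\caption{Relative shifts $\Delta_{ij}^\alpha$ (in \%), without power corrections.
The $\msb$ columns use Eq.~(\ref{eq:shifts}) at $\mu=172.5$~GeV, with
Eq.~(\ref{eq:series}) truncated at the stated order.\label{tab1}}
\end{table}

Table~\ref{tab1} lists the shifts for the CKM input of Ref.~\cite{AKS}, which
corresponds to $|V_{us}|^2=0.05094$, $|V_{cb}|^2=1.72\times10^{-3}$,
$|V_{ub}|^2=1.29\times10^{-5}$, and $|V_{td}|^2=7.6\times10^{-5}$.
The largest shifts are common to $|V_{ub}|^2$, $|V_{cb}|^2$, $|V_{td}|^2$, and
$|V_{ts}|^2$, and amount to $(0.67\pm0.01)\%$.
The terms beyond one loop supply $4\%$ of this value.

Our results disagree with Table~II of Ref.~\cite{AKS} already at one loop.
(We refer to the arXiv version and have not checked for corrections in the
journal.)
Since $V$ and $V^\alpha$ are both unitary, the shifts must obey
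\begin{equation}
\sum_j|V_{ij}|^2\Delta_{ij}^\alpha=0 .
\end{equation}
The OS entries of Ref.~\cite{AKS} give $-5.9\times10^{-5}$ for the first row and
$-1.0\times10^{-2}$ for the second.
Much of the problem lies in the reference calculation with $\delta V_{ij}=0$.
There, $\Gamma(W^+\to u_i\overline d_j)/|V_{ij}|^2$ equals $0.7057$~GeV for
$u\overline d$, but $0.6982$~GeV for $c\overline s$.
The OS calculations of the same paper give $0.7057$~GeV and $0.7056$~GeV, as
flavor universality requires.
Furthermore, with the inputs of that paper and $\mu=m_W$, Eqs.~(\ref{eq:r1}) and
(\ref{eq:shifts}) give $\Delta^{\msb}-\Delta^{\rm OS}=-0.79\%$ for both $ub$ and
$cb$, instead of $+3.3\%$ and $-4.3\%$.
We have not traced the origin of these differences.

We now turn to the first-row unitarity test.
By Eq.~(\ref{eq:C}), mixing can affect it only through power corrections, which
the symmetry also constrains.
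Let $H=Y_dY_d^\dagger$.
Through second order in the light couplings, the most general coefficient matrix
replacing Eq.~(\ref{eq:cc}) is
\begin{equation}
C_{ab}=C_0\left[(1+s)\delta_{ab}+c_1H_{ab}+c_2(Y_uY_u^\dagger)_{ab}\right],
\qquad C_{a3}=C_0c_3H_{a3}.
\end{equation}
Here, $s=s_1H_{33}+\cdots$, where the dots denote traces that do not depend on
mixing, and the coefficients $c_i$ and $s_1$ are real by $CP$ symmetry.
The rotation of $d_L$ to the mass basis drops out of $CC^\dagger$.
The rotation of $u_L$ is of second order, and $CC^\dagger$ is proportional to the
unit matrix at zeroth order.
This rotation therefore contributes only at fourth order, as does $C_{a3}$.
We obtain
\begin{equation}
\sum_j\frac{|C_{uj}|^2}{|C_0|^2}=1+2s+2c_1H_{11}+2c_2y_u^2+{\cal O}(y^4).
\end{equation}
Subtracting the value for $\overline V=1$ isolates the effect of mixing on the
test.
Through second order in the light couplings and to all orders in the others, it
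is
\begin{equation}
\delta_{\rm mix}
=2c_1\sum_{j=s,b}(y_j^2-y_d^2)|\overline V_{uj}|^2
-2s_1\sum_{j=d,s}(y_b^2-y_j^2)|\overline V_{tj}|^2 .
\label{eq:uni}
\end{equation}
In particular, there is no term proportional to $y_t^2|V_{td}|^2$ or
$y_t^2|V_{ts}|^2$ without a light Yukawa factor.

The two sums in Eq.~(\ref{eq:uni}) equal $7.4\times10^{-9}$ and
$4.2\times10^{-7}$.
The coefficient $c_1$ starts at one loop.
The coefficient $s_1$ requires a closed quark loop.
At one loop, this only occurs in the $W$-boson propagator and cancels against
muon decay when the couplings are normalized to $G_F$, so that $s_1$ starts at
two loops.
We have not computed these coefficients.
Taking $|c_1|\sim\kappa$ and $|s_1|\sim\kappa^2$, we estimate
\begin{equation}
|\delta_{\rm mix}|\sim10^{-10}.
\end{equation}
This is more than five orders of magnitude below the shift implied by
Ref.~\cite{AKS}, and seven below the present deficit of order $10^{-3}$.

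\section{Conclusions}
\label{sec:four}

We have shown that, to all orders and up to power corrections, the
conventionally determined CKM elements form a unitary matrix and need no mixing
correction.
Their relation to the $\msb$ parameters is fixed by Eq.~(\ref{eq:main}) in terms
of the single ratio $r=\zeta_b/\zeta_s$.
This gives the complete two-loop conversion analytically.
Our numerical evaluation includes the ${\cal O}(y_t^2\alpha_s)$ term with full
$m_W$ dependence, the gaugeless two-loop term, and the heavy-top
${\cal O}(y_t^2\alpha_s^2)$ term.
Finally, Eq.~(\ref{eq:uni}) shows that quark mixing renormalization is far too
small to matter for the first-row unitarity test.

\appendix*
\section{Two-loop term in the gaugeless limit}

The bottom-mass threshold was computed in this limit, in another
parameterization, by Kniehl and Veretin \cite{bottom}, and it is contained in
Ref.~\cite{Martin}.
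We derive the form needed in Eq.~(\ref{eq:series}).

We work in Euclidean space with $d=4-2\epsilon$, $c=1/d$, $N=3$ colors, and
$m_t=\mu=1$, and we suppress a factor $\kappa y_t^2$ per loop.
Tadpoles cancel, the Goldstone bosons are massless, and $\zeta_s=1$.
Let the hard diagrams multiply the $b_L$ kinetic term by $1+A$ and the mass term
by $1+B$.
The bare ratio is then $r^0=(1+B)/\sqrt{1+A}$.
We define
\begin{eqnarray}
&&T_k=\frac1{k^2+1},\qquad h_k=\frac1{k^2+x},\qquad
J_a=\int_k\frac1{k^2+a}=-\frac{a^{1-\epsilon}}{\epsilon(1-\epsilon)},\qquad
J=J_1,\nonumber\\
&&\{b_0,k_\nu b_1\}(a,b)=\int_q\frac{\{1,q_\nu\}}{(q^2+a)[(k-q)^2+b]},\qquad
I(e,a,b)=\int_k\frac{b_0(a,b)}{k^2+e}.
\end{eqnarray}
At one loop, $A=-2cJ$ and $B=-J$.

Four classes of diagrams contribute to $B-A/2$ at two loops: (a) top self-energy
insertions, (b) charged-Goldstone self-energy insertions, (c) Higgs exchange
between the top and Goldstone lines, and (d) emission of a neutral scalar at the
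$b_R$ vertex.
They give
\begin{eqnarray}
X_a&=&-\int_k\frac{T_k^2}{2k^2}\Big\{[(2-c)k^2+c][b_1(1,x)+b_1(1,0)]
+(1-c)k^2b_0(0,0)\nonumber\\
&&{}+(1-2c-k^2)[b_0(1,0)-b_0(1,x)]\Big\},\nonumber\\
X_b&=&-\int_k\frac{T_k/2+ck^2T_k^2}{k^4}\left\{N[(k^2+1)b_0(1,0)+J]
-\frac x2[xb_0(x,0)+J_x]\right\},\nonumber\\
X_c&=&x\int_{k,q}\frac{T_kT_qh_{k-q}}{k^2q^2}
\left[\frac{1-k\cdot q}{2}-c\left(1+\frac{k\cdot q}{k^2}\right)\right],
\nonumber\\
X_d&=&\frac12\int_{k,q}\frac{T_k}{k^2q^2}\left\{
T_{k+q}\left[1+(q^2+2k\cdot q)h_q\right]
+\frac{x\,k\cdot q\,h_q}{(k-q)^2}\right\}.
\end{eqnarray}
We cancel scalar products against denominators, take partial fractions, and
remove squared propagators with the identity \cite{vacuum}
\begin{eqnarray}
[(a-b-e)^2-4be]\,\partial_aI(a,b,e)&=&(d-3)(a-b-e)I(a,b,e)-(d-2)J_bJ_e
\nonumber\\
&&{}+(d-2)\frac{J_a}{2a}\left[(a-b+e)J_b+(a+b-e)J_e\right],
\end{eqnarray}
in which the last term is absent for $a=0$.
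Adding the one-loop products $-AB/2+3A^2/8$, we find the two-loop part of $r^0$:
\begin{eqnarray}
X&=&\left[\frac{d-6+7c}{2}+\frac{6-11c}{4}x-\frac{1-2c}{4}x^2\right]I(1,1,x)
\nonumber\\
&&{}+\left[\frac1{2x}+\frac{4-11c}{4}-\frac{9-17c}{4}x
+\frac{3(1-2c)}{4}x^2\right]I(0,1,x)\nonumber\\
&&{}+\left[\frac{d-2}{4}x-\frac{1-2c}{2}x^2\right]I(0,0,x)
+\left(Nc-\frac12\right)I(0,1,1)\nonumber\\
&&{}+\left[\frac{2d-4+3c}{4}-\frac1{2x}-N\frac{d-3+2c}{2}\right]I(0,0,1)
+\left[\frac1{2x}+\frac{2-5c}{4}+\frac{1-2c}{4}x\right]JJ_x\nonumber\\
&&{}+\left[\frac{d-7}{4}+c+\frac32c^2+(1-2c)\left(\frac x4-N\right)\right]J^2 .
\label{eq:X}
\end{eqnarray}
The integrals are \cite{vacuum,Martin}
\begin{eqnarray}
I(a_1,a_2,a_3)&=&\hat I(a_1,a_2,a_3)+\sum_na_n\left(-\frac1{2\epsilon^2}
+\frac{\ln a_n-3/2}{\epsilon}-1+\ln a_n-\frac12\ln^2a_n\right),\nonumber\\
\hat I(0,0,x)&=&x\left[2\ln x-\tfrac12\ln^2x-\tfrac52-\zeta(2)\right],
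\nonumber\\
\hat I(0,1,x)&=&(x-1){\rm Li}_2(1-x)+2x\ln x-\tfrac52(1+x),\nonumber\\
\hat I(1,1,x)&=&2\sqrt{x(4-x)}\,{\rm Cl}_2\!\left(2\arcsin\frac{\sqrt x}{2}
\right)+2x\ln x-\tfrac52(2+x),
\end{eqnarray}
where the last form holds for $x<4$.
The poles of $X$ are $-(9+12N)/(32\epsilon^2)-(1+30N)/(32\epsilon)$.

The known beta functions \cite{MV} fix the renormalization constants:
\begin{equation}
Z_{y_t^2}=1+\frac{3+2N}{2\epsilon},\qquad Z_{m_t^2}=1+\frac{3}{2\epsilon},\qquad
\frac{Z_{y_b}}{Z_{y_s}}=1-\frac{3}{4\epsilon}
+\left[\frac{11+5N}{16\epsilon}-\frac{9+12N}{32\epsilon^2}\right],
\end{equation}
where the bracket is the two-loop part.
In $r=r^0Z_{y_b}/Z_{y_s}$, the quantity $X$ is therefore accompanied by this
bracket and by $-(1-c)J[(3+4N)/(4\epsilon)-3/2]$.
All poles cancel in the sum, which checks Eq.~(\ref{eq:X}).

We restore $L$ using
$d\ln r/d\ln\mu=\frac32\kappa y_t^2-\frac{13}2\kappa^2y_t^4$,
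$dy_t^2/d\ln\mu=9\kappa y_t^4$, and $d\ln m_t^2/d\ln\mu=3\kappa y_t^2$.
For $N=3$, the result is
\begin{eqnarray}
r_y&=&-\frac{2-13x+2x^2}{16}\hat I(1,1,x)
+\frac{(1-x)(8+13x-6x^2)}{16x}\hat I(0,1,x)
+\frac{x(2-x)}{4}\hat I(0,0,x)\nonumber\\
&&{}-\left(\frac{17}{16}+\frac1{2x}\right)\hat I(0,0,1)
-\frac{8+15x+6x^2}{16}\ln x-\frac{589}{128}+\frac{11}{8}x+\frac{x^2}{2}
\nonumber\\
&&{}-\frac{143}{32}L-\frac{45}{32}L^2 .
\end{eqnarray}
As further checks, $r_y$ is finite for $x\to0$, and the terms growing as $x^2$
cancel for $x\to\infty$.

\end{document}
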